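\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title{Suboptimality of Finite-Letter Superposition Coding for Degraded
Broadcast Channels with Quantum Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a degraded broadcast channel (DBC) whose input is a classical
symbol and whose outputs are quantum states. When the outputs are
classical, the theorem of Bergmans and Gallager says that single-letter
superposition coding achieves the capacity region. Yard, Hayden, and
Devetak extended this scheme to quantum outputs in 2006 and left its
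optimality open. This paper shows that the scheme is not optimal, and
that grouping channel uses into letters of any fixed length does not
repair it. For one explicit DBC with twelve inputs and three output
qubits, the $2N$-letter superposition region is strictly larger than the
$N$-letter region for every $N$.

The paper then determines the largest possible loss. For every $K$ and
$N$ there are $K$-receiver DBCs, with arbitrarily large capacities, on
which $N$-letter superposition coding is essentially no better than time
division, while natural encoding with nested repetition gives all
receivers almost their full single-user capacities at once. The
worst-case ratio is therefore exactly $K$. The same construction rules
out every finite-letter capacity formula of the usual form with classical
auxiliary random variables.
\end{abstract}

\begin{IEEEkeywords}
Degraded broadcast channel, classical-quantum channel, superposition
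coding, conditional entropy bound, natural encoding, permutation
encoding, regularization.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Background}
Superposition coding was proposed by Cover \cite{Cover}, and Bergmans
\cite{Bergmans} and Gallager \cite{Gallager} proved that it achieves the
capacity region of every classical degraded broadcast channel (DBC). The
converse expresses a tensorization property: dependence between channel
uses cannot improve the tradeoff between the entropies of the two
outputs. Mrs.\ Gerber's Lemma \cite{WZ} and the conditional entropy bound
of Witsenhausen and Wyner \cite{WW} are forms of this property. Xie,
Courtade, and Wesel \cite{XCW} used it to identify simple optimal
encoders. In their permutation encoding, one receiver's codeword selects
channel symmetries that act on the other's codeword. In their natural
encoding (NE), independent codewords are combined by the operation
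through which the noise acts.

This paper asks whether the underlying capacity theorem survives when the
receivers obtain quantum states, as optical receivers do. The input
remains classical. With one receiver, the capacity of such a channel has
a single-letter formula \cite{Holevo,SW}. Yard, Hayden, and Devetak
\cite{YHD} proved that the superposition region is achievable with two
receivers; see also \cite{SavovWilde}. Their converse for DBCs uses a
quantum auxiliary system, and they obtained a matching bound under a
commutativity assumption. Optimality is also known for Hadamard broadcast
channels \cite{WDW}. For the pure-loss bosonic DBC it was reduced to an
entropy conjecture in \cite{GSE}, and a proof is given in the recent
preprint \cite{EPnI}. Quantum auxiliary systems can be more powerful than
classical ones \cite{BG}, but this does not tell which of the two bounds
in \cite{YHD} is loose. The general question appears to have remained
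open. The recent counterexample to Marton's inner bound \cite{HLL}
concerns classical channels that are not degraded.

The closest earlier result is due to Tikku, Berta, and Renes \cite{TBR},
who showed that the private information of a wiretap channel with a
classical input can be nonadditive. Repetition codes have long been a
source of nonadditivity \cite{DSS}, and Guha \cite{Guha} used Hadamard
codes to exploit the joint detection of weak optical signals. For the
quantum and private capacities, it is shown in \cite{Cubitt,ES} that no
number of letters suffices for all channels. The channel in those
constructions depends on the number of letters.

\subsection{Contributions}
Three results are proved for DBCs with a classical input and quantum
outputs:
\begin{enumerate}
\item For one fixed two-receiver DBC, no finite-letter superposition
region is the capacity region (Theorem \ref{thm:fixed}).
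\item With $K$ receivers, the capacity region can exceed the $N$-letter
superposition region by a factor arbitrarily close to $K$, at arbitrarily
large rates. No larger factor is possible, and NE attains the gain
(Theorem \ref{thm:gap}).
\item Additional classical auxiliary random variables do not lead to a
finite-letter capacity formula, even for binary inputs (Theorem
\ref{thm:formula}).
\end{enumerate}
All output states in these results are mixtures of products across
channel uses. The effect comes from noncommuting outputs and needs no
entangled inputs.

\subsection{Organization}
Section \ref{sec:F} expresses the superposition region through a
conditional entropy bound. Section \ref{sec:eval} develops a test that
detects when doubling the block length lowers this bound. Section
\ref{sec:three} applies the test to the three-qubit DBC. Section
\ref{sec:group} treats the $K$-receiver channels and general
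finite-letter formulas. Section \ref{sec:concl} concludes.

\subsection{Notation}
All alphabets and Hilbert spaces are finite, and logarithms are natural.
We write $H$ for Shannon and von Neumann entropy, $D$ for relative
entropy, and $h$ for the binary entropy function. Inverses and logarithms
of operators are taken on their supports. We use concavity of entropy,
joint convexity of relative entropy, data processing, and the standard
bounds
\begin{equation}\label{eq:renyi}
H(\rho)\ge-\ln\tr\rho^2,\qquad
D(\rho\|\sigma)\le\tr(\rho^2\sigma^{-1})-1 .
\end{equation}

A $K$-receiver DBC assigns to each input $x\in\mathcal X$ a state of
each of the systems $Y^{(1)},\dots,Y^{(K)}$. The state of $Y^{(j+1)}$ is
the image of the state of $Y^{(j)}$ under a quantum channel that does not
depend on $x$. Channel uses are memoryless, the messages are independent
and classical, and each receiver may measure all its outputs jointly. The
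capacity region under vanishing average error is $\mathcal C$, and the
single-user capacities are $C_j=\max_{p(x)}I(X;Y^{(j)})$. Boldface
denotes a block of $N$ channel uses.

For two receivers we write $Y$ and $Z$ for the outputs and $\rho_x$ and
$\sigma_x$ for their states. For a real function $f$ on $\mathcal X^N$,
put $\rho_f=\sum_{\bs x}f(\bs x)\,\rho_{x_1}\otimes\dots\otimes\rho_{x_N}$,
and define $\sigma_f$ in the same way.

\section{The Conditional Entropy Bound $F_N^*(R)$}\label{sec:F}

\begin{definition}
{\em ($N$-Letter Superposition Region)} The region $\mathcal R_N$ is the
closed convex hull of the nonnegative rate tuples that satisfy
\[
NR_j\le I(U_j;\bs Y^{(j)}|U_{j+1}),\qquad j=1,\dots,K,
\]
for some classical Markov chain $U_K\to\dots\to U_2\to U_1=\bs X$, where
$U_{K+1}$ is constant.
\end{definition}

The Bergmans--Gallager theorem is the statement
$\mathcal C=\mathcal R_1$ for classical outputs. We take $K=2$ until
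Section \ref{sec:group}.

\begin{proposition}\label{prop:YHD}
For every $N$, $\mathcal R_N\subseteq\mathcal R_{2N}\subseteq\mathcal C$.
\end{proposition}

The first inclusion follows by taking two independent copies of the
auxiliary variables. The second is the superposition coding theorem of
\cite{YHD}, applied to blocks of $2N$ channel uses.

\begin{definition}
{\em (Conditional Entropy Bound)} Let $F_N^*(R)$ be the infimum of
$H(\bs Z|U)/N$ over all classical pairs $(U,\bs X)$ with
$I(\bs X;\bs Y|U)\ge NR$.
\end{definition}

As in \cite{WW,XCW}, we work with supporting lines. For a distribution
$P$ on $\mathcal X^N$ and $\lambda\ge0$, define
\begin{equation}\label{eq:phi}
\phi(P,\lambda)=H(\sigma_P)-\lambda\Big[H(\rho_P)
-\sum_{\bs x}P(\bs x)H(\rho_{\bs x})\Big],\qquad
\psi_N(\lambda)=\frac1N\min_P\phi(P,\lambda).
\end{equation}
Then $\psi_N(\lambda)=\inf_R\{F_N^*(R)-\lambda R\}$. For classical DBCs,
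$\psi_N$ does not depend on $N$.

\begin{definition}
{\em (Balanced DBC)} Let $d=\dim Z$. A DBC is balanced if a finite group
$G$ acts on $\mathcal X$ with the following properties. For each
$g\in G$ there are unitaries that map $\rho_x$ to $\rho_{gx}$ and
$\sigma_x$ to $\sigma_{gx}$ for all $x$. Moreover,
$|G|^{-1}\sum_g\sigma_{gx}=I/d$ for all $x$.
\end{definition}

\begin{proposition}\label{prop:dual}
For a balanced DBC,
$\max_{\mathcal R_N}\{R_2+\lambda R_1\}=\ln d-\psi_N(\lambda)$.
\end{proposition}

\begin{IEEEproof}
If $P_u$ is the distribution of $\bs X$ given $U=u$, then
\[
I(U;\bs Z)+\lambda I(\bs X;\bs Y|U)
=H(\bs Z)-\sum_u\Pr(U=u)\,\phi(P_u,\lambda)
\le N\ln d-N\psi_N(\lambda).
\]
For equality, use the permutation encoding of \cite{XCW} on blocks. Draw
$\bs X'$ from a minimizer in \eqref{eq:phi}, draw $U$ independently and
uniformly from $G^N$, and send $\bs X=U\bs X'$. The average state of
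$\bs Z$ is maximally mixed, and $\phi$ is invariant under $G^N$.
\end{IEEEproof}

\section{Evaluation of $F_N^*(R)$}\label{sec:eval}

\subsection{A two-block test}
Let $\rho\ge0$ have positive eigenvalues $\mu_a$, and let $\Delta$ be a
Hermitian operator on the support of $\rho$. Writing $\Delta$ in the
eigenbasis of $\rho$, define
\[
J_s(\rho,\Delta)=\sum_{a,b}\frac{|\Delta_{ab}|^2}{s\mu_a+(1-s)\mu_b},
\qquad 0<s<1.
\]
These are standard quantum versions of Fisher information \cite{LR}.

\begin{lemma}\label{lem:J}
i) $J_s=J_{1-s}$.\\
ii) If $\rho\ge c\rho'$ with $c>0$, and $\Delta$ is supported on the
support of $\rho'$, then $J_s(\rho,\Delta)\le J_s(\rho',\Delta)/c$.\\
iii) For unit vectors $v$ and $e$ in the support of $\rho$,
\[
J_s(\rho,\Delta)\ge
\frac{|\langle v|\Delta|e\rangle|^2}
{s\langle v|\rho|v\rangle+(1-s)\langle e|\rho|e\rangle}.
\]
\end{lemma}

\begin{IEEEproof}
Part i) follows from $|\Delta_{ab}|=|\Delta_{ba}|$. Completing the square
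in each matrix entry gives
\[
J_s(\rho,\Delta)=\max_M\big\{2\operatorname{Re}\tr(M^\dagger\Delta)
-s\tr(M^\dagger\rho M)-(1-s)\tr(M\rho M^\dagger)\big\}.
\]
This proves ii). Restricting $M$ to multiples of $\kb ve$ proves iii).
\end{IEEEproof}

Second variations on product channels have been used to study
tensorization before; see \cite{Nair} for classical broadcast channels
and \cite{CL} for quantum $\chi^2$ divergences. We need the following
form.

\begin{theorem}\label{thm:test}
Let $P$ minimize $\phi(\cdot,\lambda)$ on $\mathcal X^N$. Let $f$ sum to
zero and vanish outside the support of $P$. If
\begin{equation}\label{eq:test}
\int_0^1J_s(\sigma_P,\sigma_f)^2\,ds
>\lambda\int_0^1J_s(\rho_P,\rho_f)^2\,ds,
\end{equation}
then $\psi_{2N}(\lambda)<\psi_N(\lambda)$.
\end{theorem}

\begin{IEEEproof}
For small $|t|$, $P_t=P\otimes P+t\,f\otimes f$ is a distribution on
$\mathcal X^{2N}$ whose two marginals are $P$. The term of \eqref{eq:phi}
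that is linear in the distribution therefore does not depend on $t$.

Put $\rho=\rho_P$ and $\Delta=\rho_f$. Since $\tr\Delta=0$, the first
derivative of $H(\rho\otimes\rho+t\Delta\otimes\Delta)$ vanishes at
$t=0$. The usual formula for the Hessian of entropy gives the second
derivative
\[
-\sum_{a,b,c,d}|\Delta_{ab}|^2|\Delta_{cd}|^2\,
\frac{\ln(\mu_a\mu_c)-\ln(\mu_b\mu_d)}{\mu_a\mu_c-\mu_b\mu_d},
\]
where the fraction is extended by continuity. That fraction equals
\[
\int_0^1\frac{ds}{(s\mu_a+(1-s)\mu_b)(s\mu_d+(1-s)\mu_c)},
\]
as one sees by differentiating the logarithm of the ratio of the two
factors in the denominator. The second derivative is thus
$-\int_0^1J_s(\rho,\Delta)^2ds$. The same calculation applies to
$\sigma_P$. By \eqref{eq:test}, $\phi(P_t,\lambda)<2\phi(P,\lambda)$ for
small $t\ne0$.
\end{IEEEproof}

For $0\le\lambda\le1$, optimality of $P$ within one block implies
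$\int J_s(\sigma_P,\sigma_f)\,ds\le\lambda\int J_s(\rho_P,\rho_f)\,ds$.
With classical outputs, $J_s$ is constant in $s$, so \eqref{eq:test}
cannot hold. With quantum outputs, $J_s(\sigma_P,\sigma_f)$ can have a
narrow peak. Such a peak contributes little to the integral of $J_s$ and
much to the integral of $J_s^2$.

\subsection{States close to a pure state}
The peaks will come from states that are nearly pure. The logarithmic
behavior of entropy near such states was exploited for the quantum
capacity by Siddhu \cite{Siddhu}.

\begin{lemma}\label{lem:pure}
Let $\rho=(1-p)\kb vv+p\tau$, where $v$ is a unit vector, $\tau$ is a
state, and $0<p\le1/2$. Then
\begin{equation}\label{eq:pure1}
H(\rho)=\big(1-\langle v|\rho|v\rangle\big)\ln\frac1p+O(p).
\end{equation}
If $e\perp v$ is a unit vector and $\rho\ge cp\kb ee$ with $c>0$, then
\begin{equation}\label{eq:pure2}
\langle v|\ln\rho|e\rangle=\langle v|\rho|e\rangle\ln\frac1p+O(p).
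\end{equation}
The implied constants depend only on the dimension and on $c$.
\end{lemma}

Appendix \ref{app:A} contains the proof.

\section{A Three-Qubit Degraded Broadcast Channel}\label{sec:three}

The output $Y$ consists of three qubits, and $Z$ consists of the first
two of them. Put $e_0=|000\rangle$, $e_1=|100\rangle$, $e_2=|010\rangle$,
and $e_3=|001\rangle$. Let $\omega_0=\kb{e_0}{e_0}$, and on the span of
$e_0,\dots,e_3$ let
\[
\omega_{\pm1}=
\begin{bmatrix}
a_0&\pm b_1&0&\pm b_3\\ \pm b_1&a_1&0&0\\ 0&0&a_2&0\\ \pm b_3&0&0&a_3
\end{bmatrix}
=\frac1{400}
\begin{bmatrix}
200&\pm10&0&\pm20\\ \pm10&1&0&0\\ 0&0&99&0\\ \pm20&0&0&100
\end{bmatrix}.
\]
These matrices have unit trace. They are positive definite because
$200-10^2-20^2/100>0$. Discarding the third qubit gives
$\omega'_0=\kb{e'_0}{e'_0}$ and
\[
\omega'_{\pm1}=\frac1{400}
\begin{bmatrix}300&\pm10&0\\ \pm10&1&0\\ 0&0&99\end{bmatrix}
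\]
on the span of $e'_0=|00\rangle$, $e'_1=|10\rangle$, and
$e'_2=|01\rangle$.

\begin{definition}
{\em (Three-Qubit DBC)} The input is a pair
$(g,\xi)\in\{0,1\}^2\times\{0,1,-1\}$. The state of $Y$ is $\omega_\xi$
with its first two qubits flipped according to the two bits of $g$. A
letter is silent if $\xi=0$ and active otherwise.
\end{definition}

This DBC is balanced with $d=4$. The group consists of the translations
of $g$ and the sign change $\xi\mapsto-\xi$. The sign change is
implemented by phase flips on the first and third qubits. Averaging over
the sign makes the state of $Z$ diagonal, and averaging over $g$ then
gives $I/4$.

\begin{theorem}\label{thm:fixed}
For the three-qubit DBC and every $N\ge1$, there is an $\eta_N>0$ such
that
\[
\psi_{2N}(\lambda)<\psi_N(\lambda)
\qquad\text{for }\tfrac12<\lambda<\tfrac12+\eta_N.
\]
Consequently, $\mathcal R_N\subsetneq\mathcal R_{2N}\subseteq\mathcal C$
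for every $N$.
\end{theorem}

The proof shows that, for $\lambda$ slightly above $1/2$, an optimal block
distribution uses active letters only rarely, and uses both of their
signs. Correlating these signs across two blocks then gives a strict
improvement. We fix $N$ throughout, and implied constants may depend on
it.

\subsection{Optimal input distribution}

\begin{lemma}\label{lem:half}
For every $P$, $\phi(P,1/2)\ge0$. Equality holds only if $P$ is a point
mass at a word of silent letters.
\end{lemma}

\begin{IEEEproof}
Let $\hat Y$ be the result of measuring $Y$ in the computational basis.
Write $\hat Y=(\hat Z,\hat E)$, where $\hat E$ is the third bit. Consider
first one letter that is active with probability $t$. Then
$H(\hat E)=h(t/4)$. No value of $\hat Z$ has probability above $1-t/4$,
so $H(\hat Z)\ge h(t/4)$. Hence $H(\hat Y)\le2H(\hat Z)$ for every input
distribution. Applying this conditionally gives
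\begin{equation}\label{eq:classical}
H(\hat{\bs Y})\le\sum_iH(\hat Y_i|\hat Z^{i-1})
\le2\sum_iH(\hat Z_i|\hat Z^{i-1})=2H(\hat{\bs Z}).
\end{equation}

Let $w$ be the expected number of active letters, and let
$D_0=D(\omega'_1\|\operatorname{diag}\omega'_1)$. Then
\begin{align}
2\phi(P,1/2)&=2H(\sigma_P)-H(\rho_P)+wH(\omega_1)\nonumber\\
&\ge2H(\hat{\bs Z})-2wD_0-H(\hat{\bs Y})+wH(\omega_1)\label{eq:h1}\\
&\ge w\big(H(\omega_1)-2D_0\big).\label{eq:h2}
\end{align}
The two inequalities hold for these reasons:
\begin{itemize}
\item For \eqref{eq:h1}, measurement does not decrease entropy. Also,
$H(\hat{\bs Z})-H(\sigma_P)=D(\sigma_P\|\operatorname{diag}\sigma_P)\le wD_0$
by joint convexity and additivity.
\item Inequality \eqref{eq:h2} is \eqref{eq:classical}.
\end{itemize}
By \eqref{eq:renyi}, $D_0\le b_1^2(400+4/3)<0.26$ and
$H(\omega_1)\ge-\ln(60802/160000)>\ln2$. Thus $\phi(P,1/2)>0$ when
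$w>0$. When $w=0$, distinct words give orthogonal pure outputs, and
$\phi(P,1/2)=H(P)/2$.
\end{IEEEproof}

Let $\bs0$ be the word all of whose letters are $(00,0)$. Call a word
\emph{single} if it differs from $\bs0$ in one position, where its letter
is $(00,1)$ or $(00,-1)$. Let $\bs x_+$ and $\bs x_-$ be the two single
words for the first position. For a distribution $P$, put
\[
p=1-P(\bs0),\qquad q_\pm=P(\bs x_\pm),\qquad q=q_++q_-,
\]
and let $r$ be the probability of the words that are neither $\bs0$ nor
single. Finally, put $\bs e_j=e_j\otimes e_0^{\otimes(N-1)}$ and
$\bs e'_j=e'_j\otimes(e'_0)^{\otimes(N-1)}$.

\begin{lemma}\label{lem:sparse}
Let $\lambda$ decrease to $1/2$ along a sequence, and let $P$ minimize
$\phi(\cdot,\lambda)$. After passing to a subsequence and applying
symmetries of $\phi$,
\begin{equation}\label{eq:sparse}
p>0,\qquad p\to0,\qquad r=o(p),\qquad \frac p{2N}\le q\le p .
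\end{equation}
\end{lemma}

\begin{IEEEproof}
For any distribution with $0<p\le1/2$, formula \eqref{eq:pure1} gives
\begin{equation}\label{eq:expand}
\phi(P,\lambda)=\ln\frac1p\sum_{\bs x}P(\bs x)\kappa_\lambda(\bs x)+O(p),
\end{equation}
where
\[
\kappa_\lambda(\bs x)=1-\langle\bs e'_0|\sigma_{\bs x}|\bs e'_0\rangle
-\lambda\big(1-\langle\bs e_0|\rho_{\bs x}|\bs e_0\rangle\big).
\]
If some letter of $\bs x$ has $g\ne00$, then
$\langle\bs e'_0|\sigma_{\bs x}|\bs e'_0\rangle\le1/4$, so
$\kappa_{1/2}(\bs x)\ge1/4$. Otherwise, if $\bs x$ has $n$ active
letters, then
\[
\kappa_{1/2}(\bs x)=\tfrac12+2^{-n-1}-(3/4)^n .
\]
This is $0$ for $n=0,1$ and at least $1/16$ for $n\ge2$.

For a single word, $\kappa_\lambda=-(\lambda-1/2)/2<0$. Giving that word
a small probability and $\bs0$ the rest shows that
$\min\phi(\cdot,\lambda)<0$ for every $\lambda>1/2$. In particular, a
minimizer is not a point mass at a silent word. By continuity and Lemma
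\ref{lem:half}, a subsequence of the minimizers converges to such a point
mass. Translating the values of $g$ makes the limit $\bs0$.

Now $\kappa_\lambda(\bs0)=0$ and
$\kappa_\lambda\ge\kappa_{1/2}-(\lambda-1/2)$, so \eqref{eq:expand} gives
\[
0>\ln\frac1p\Big[\frac r{16}-\Big(\lambda-\frac12\Big)p\Big]-O(p).
\]
Hence $r=o(p)$. Permuting the positions so that the first carries the
largest probability of single words gives $q\ge(p-r)/N$. The last claim
follows far enough along the subsequence.
\end{IEEEproof}

Let $f$ equal $1/2$ at $\bs x_+$, $-1/2$ at $\bs x_-$, and zero elsewhere.
Then
\begin{equation}\label{eq:f}
\rho_f=\sum_{j\in\{1,3\}}b_j\big(\kb{\bs e_0}{\bs e_j}
+\kb{\bs e_j}{\bs e_0}\big),\qquad
\sigma_f=b_1\big(\kb{\bs e'_0}{\bs e'_1}+\kb{\bs e'_1}{\bs e'_0}\big).
\end{equation}

\begin{lemma}\label{lem:signs}
Far enough along the subsequence in Lemma \ref{lem:sparse}, both $q_+$
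and $q_-$ are positive.
\end{lemma}

\begin{IEEEproof}
By the sign symmetry it suffices to exclude $q_-=0$ infinitely often.
Suppose this happens. Then $P-tf$ is a distribution for small $t\ge0$.
Since $\omega_1$ is positive definite on the span of $e_0,\dots,e_3$, the
operator $\rho_f$ lies in the support of $\rho_P$. Also,
$\rho_P\ge cp\kb{\bs e_j}{\bs e_j}$ for $j=1,3$ and a fixed $c>0$, by
\eqref{eq:sparse}. The corresponding statements hold for $\sigma_P$.

Single words at other positions contribute nothing to
$\langle\bs e_0|\rho_P|\bs e_j\rangle$. This entry is therefore
$b_jq+O(r)$. Similarly,
$\langle\bs e'_0|\sigma_P|\bs e'_1\rangle=b_1q+O(r)$. The linear term in
\eqref{eq:phi} is unchanged by $f$. Using \eqref{eq:pure2} and
\eqref{eq:f}, we obtain
\begin{align*}
\frac d{dt}\phi(P-tf,\lambda)\Big|_{t=0}
&=\tr(\sigma_f\ln\sigma_P)-\lambda\tr(\rho_f\ln\rho_P)\\
&=2q\ln\frac1p\,\Big[b_1^2-\tfrac12(b_1^2+b_3^2)+o(1)\Big].
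\end{align*}
This is eventually negative because $b_3=2b_1$, which contradicts the
optimality of $P$.
\end{IEEEproof}

\subsection{Suboptimality of every block length}

\begin{IEEEproof}[Proof of Theorem \ref{thm:fixed}]
If no $\eta_N$ exists, there is a sequence of $\lambda$ decreasing to
$1/2$ with $\psi_{2N}(\lambda)\ge\psi_N(\lambda)$. Choose minimizers and
a subsequence as in Lemma \ref{lem:sparse}. By Lemma \ref{lem:signs},
$f$ is admissible in Theorem \ref{thm:test}. We verify \eqref{eq:test}.
By Lemma \ref{lem:J} i), it suffices to integrate over $(0,1/2)$.

For the weak receiver,
$\langle\bs e'_1|\sigma_P|\bs e'_1\rangle\le a_1q+r$. Lemma \ref{lem:J}
iii) gives $J_s(\sigma_P,\sigma_f)\ge b_1^2/(s+a_1q+r)$. Since $r=o(q)$,
\begin{equation}\label{eq:weak}
q\int_0^{1/2}J_s(\sigma_P,\sigma_f)^2ds
\ge\frac{b_1^4}{a_1}-o(1)=\frac1{80^2}-o(1).
\end{equation}

For the strong receiver, retaining only the words $\bs0$ and $\bs x_\pm$
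gives
\[
\rho_P\ge(1-p)\kb{\bs e_0}{\bs e_0}
+q\sum_{j=0}^3a_j\kb{\bs e_j}{\bs e_j}+(q_+-q_-)\rho_f .
\]
The last term is controlled by $|q_+-q_-|\le q$ and
\[
\pm b_j\big(\kb{\bs e_0}{\bs e_j}+\kb{\bs e_j}{\bs e_0}\big)
\le\sqrt q\,a_j\kb{\bs e_j}{\bs e_j}
+\frac{b_j^2}{\sqrt q\,a_j}\kb{\bs e_0}{\bs e_0}.
\]
Therefore
\[
\rho_P\ge(1-o(1))\Big[\kb{\bs e_0}{\bs e_0}
+q\sum_{j\in\{1,3\}}a_j\kb{\bs e_j}{\bs e_j}\Big].
\]
By Lemma \ref{lem:J} ii), uniformly for $0<s\le1/2$,
\[
J_s(\rho_P,\rho_f)\le(1+o(1))\sum_{j\in\{1,3\}}b_j^2
\Big[\frac1{s+(1-s)qa_j}+2\Big].
\]
Since $\int_0^1(s+(1-s)c)^{-2}ds=1/c$, Minkowski's inequality yields
\begin{equation}\label{eq:strong}
q\int_0^{1/2}J_s(\rho_P,\rho_f)^2ds
\le\Big(\frac{b_1^2}{\sqrt{a_1}}+\frac{b_3^2}{\sqrt{a_3}}\Big)^2+o(1)
=\frac{49}{25}\cdot\frac1{80^2}+o(1).
\end{equation}
As $49\lambda/25\to49/50<1$, inequalities \eqref{eq:weak} and
\eqref{eq:strong} imply \eqref{eq:test} far enough along the subsequence.
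Theorem \ref{thm:test} now gives a contradiction. The statement about the
regions follows from Propositions \ref{prop:YHD} and \ref{prop:dual}.
\end{IEEEproof}

\section{Group-Operation Degraded Broadcast Channels with Quantum Outputs}
\label{sec:group}

Define the time-division region and the single-user outer bound by
\[
\mathcal T=\Big\{R\ge0:\sum_jR_j/C_j\le1\Big\},\qquad
\mathcal B=\prod_j[0,C_j].
\]
Every DBC with positive capacities satisfies
$\mathcal T\subseteq\mathcal R_N$ and
$\mathcal C\subseteq\mathcal B\subseteq K\mathcal T$. Hence
$\mathcal C\subseteq K\mathcal R_N$. The next theorem shows that the
factor $K$ cannot be reduced.

\begin{theorem}\label{thm:gap}
Let $K\ge2$, $N\ge1$, $0<\delta<1$, and $M>0$. There is a $K$-receiver
DBC with $C_j\ge M$ for all $j$ such that
\[
\mathcal R_N\subseteq(1+\delta)\mathcal T
\qquad\text{and}\qquad
(1-\delta)\mathcal B\subseteq\mathcal C .
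\]
NE achieves the rates in $(1-\delta)\mathcal B$.
\end{theorem}

\subsection{A binary-input qubit channel}
For $0<\nu\le1/2$ and $0<\gamma<1$, put $b=\gamma\sqrt{\nu(1-\nu)}$ and
\[
\tau(\mu)=\begin{bmatrix}1-\nu&\mu b\\ \mu b&\nu\end{bmatrix},
\qquad-1\le\mu\le1.
\]
The qubit channel maps $x\in\{\pm1\}$ to $\tau(x)$. Equivalently, it
multiplies $x$ by an independent random sign of mean $\gamma$, obtaining
$T$, and outputs $\sqrt{1-\nu}\,|0\rangle+T\sqrt\nu\,|1\rangle$. An input
with mean $\mu$ gives mutual information
$I(\mu)=H(\tau(\mu))-H(\tau(1))$. The capacity is $\chi=I(0)$.

\begin{lemma}\label{lem:qubit}
i) Fix $\nu$. As $\gamma\to0$, $I(\mu)/\chi\to1-\mu^2$ uniformly in
$\mu$, and
\[
\frac\chi{b^2}\to\Lambda(\nu)=\frac1{1-2\nu}\ln\frac{1-\nu}\nu,
\qquad\Lambda(1/2)=2 .
\]
ii) Send one uniform sign $L$ times. Suppose each output is kept
independently with probability $\pi$ and is otherwise replaced by an
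erasure flag. The resulting mutual information $G(L)$ satisfies
\begin{align}
G(L)&\ge L\pi\chi-\big[\cosh(L\pi\gamma^2)-1\big],\label{eq:Glow}\\
G(L)&\le h(2L\pi b^2)\qquad\text{if }2L\pi b^2\le1/2 .\label{eq:Gup}
\end{align}
\end{lemma}

Appendix \ref{app:B} contains the proof. The essential point is that
$\Lambda(\nu)\to\infty$ as $\nu\to0$. By \eqref{eq:Gup}, a repeated sign
can then convey very little even though $L\pi\chi$ is not small in
comparison. Repetition can thus remove almost all the interference at a
weak receiver while costing a stronger receiver almost nothing.

\subsection{The channel}
The input is a vector $x\in\{\pm1\}^m$. There are $K$ components
$Q_1,\dots,Q_K$, independent given $x$. Component $Q_j$ passes the $m$
signs through independent qubit channels with parameters
$(\nu_j,\gamma_j)$. With probability $\pi_j$ it outputs all $m$ qubits,
and otherwise it outputs an erasure flag. Receiver $j$ obtains
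\[
Y^{(j)}=(Q_j,Q_{j+1},\dots,Q_K).
\]
The channel is degraded by discarding components.

Fix $0<\theta\le1/10$. We choose $\nu_j$, $\gamma_j$, and an integer
power of two $y_j$, successively for $j=1,\dots,K$, so that
$y_1\ge\dots\ge y_K$ and the following conditions hold:
\begin{enumerate}
\item[P1)] $|I_j(\mu)/\chi_j-(1-\mu^2)|\le\theta$ for all $\mu$.
\item[P2)] For $j\ge2$, $N\gamma_j^2\le\theta\chi_{j-1}$.
\item[P3)] For $j\ge2$, the number $z_j=2\theta^jy_{j-1}b_j^2/\chi_j$
satisfies $z_j\le1/2$ and $h(z_j)\le\theta^{j+1}y_{j-1}$.
\item[P4)] $\cosh(\theta^jy_j\gamma_j^2/\chi_j)-1\le\theta^{j+1}y_j$.
\end{enumerate}
Take $\nu_1=1/2$. For $j\ge2$, take $\nu_j$ so small that P3) holds
strictly with $1/\Lambda(\nu_j)$ in place of $b_j^2/\chi_j$. By Lemma
\ref{lem:qubit}, every sufficiently small $\gamma_j$ then satisfies
P1)--P3). Condition P4) holds for all sufficiently small $y_j$, since its
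left side is $O(y_j^2)$.

Finally, let $\epsilon$ be a sufficiently small power of two, and set
\[
\pi_j=\theta^j\epsilon/\chi_j\le1,\qquad L_j=y_j/\epsilon .
\]
Each $L_j$ is a positive integer and divides $L_{j-1}$. None of these
choices depends on $m$. Component $Q_j$ has capacity $m\theta^j\epsilon$,
so subadditivity gives
\begin{equation}\label{eq:Cj}
m\theta^j\epsilon\le C_j\le\frac{m\theta^j\epsilon}{1-\theta}.
\end{equation}

\subsection{Achievable rates of the NE scheme}
Each receiver has its own codebook of vectors in $\{\pm1\}^m$. Every
symbol of the codeword for Receiver $j$ is repeated $L_j$ times. The
transmitter sends the coordinatewise product of the $K$ resulting
sequences. This is NE, because the sign noise in each component also acts
by multiplication.

\begin{lemma}\label{lem:NE}
NE achieves every rate tuple with $R_j<(1-2\theta)m\theta^j\epsilon$ for
all $j$.
\end{lemma}

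\begin{IEEEproof}
Draw all codebook signs independently and uniformly. Every receiver
decodes message $K$ from $Q_K$, then message $K-1$ from $Q_{K-1}$, and so
on down to its own message. Before decoding message $j$, it removes the
codewords of messages $j+1,\dots,K$ by phase flips on the qubits of
$Q_j$. Different stages measure different systems. By the union bound, it
suffices to analyze each stage when the removed codewords are correct.

Group $L_1$ channel uses into one supersymbol. For $j\ge2$, the remaining
input is $VW$, where $V$ is the contribution of message $j$ and $W$ is the
product of the contributions of messages $1,\dots,j-1$. Averaged over the
codebooks of these other messages, the channel from $V$ to $Q_j^{L_1}$ is
memoryless. The product $VW$ consists of independent uniform signs, each
repeated $L_j$ times. Given $V$, the sequence $W$ consists of independent
uniform signs, each repeated $L_{j-1}$ times. Known signs can be removed
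unitarily, so
\begin{align*}
\frac1{L_1}I(V;Q_j^{L_1})
&=\frac1{L_1}\big[I(V,W;Q_j^{L_1})-I(W;Q_j^{L_1}|V)\big]\\
&=m\Big[\frac{G_j(L_j)}{L_j}-\frac{G_j(L_{j-1})}{L_{j-1}}\Big].
\end{align*}
By \eqref{eq:Glow} and P4), the first ratio is at least
$(1-\theta)\theta^j\epsilon$. By \eqref{eq:Gup} and P3), the second is at
most $\theta^{j+1}\epsilon$. For $j=1$ the second term is absent.

The coding theorem of \cite{Holevo,SW} says that, on a memoryless channel
with a classical input, an i.i.d.\ random codebook of rate below the
mutual information has vanishing expected error probability. Apply it at
each stage. The expected total error probability tends to zero, so a good
deterministic collection of codebooks exists.
\end{IEEEproof}

\subsection{Upper bound on the superposition region}
For a distribution $P$ of $N$ input vectors, define the normalized
information
\[
i_j(P)=\frac{I(\bs X;\bs Q_j)}{Nm\theta^j\epsilon}\in[0,1].
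\]

\begin{lemma}\label{lem:order}
For every $P$, every $m$, and $j<K$, we have
$i_j(P)\le i_{j+1}(P)+3\theta$.
\end{lemma}

\begin{IEEEproof}
Let $X_{na}$ be coordinate $a$ of the input at time $n$. Let $A_{na}$ and
$A'_{na}$ be the corresponding qubits of components $j$ and $j+1$ before
erasure. Let $\bs T$ be the array of noisy signs from which the qubits
$A'_{na}$ are prepared, and put
\[
\bar v=\frac1{Nm}\sum_{n,a}\E\Var(X_{na}|\bs T).
\]
The binary symmetric channel that produces each entry of $\bs T$ has
capacity at most $\gamma_{j+1}^2$. Hence
\begin{align}
I(\bs X;\bs Q_j)
&\le\pi_j\sum_nI(\bs X;A_{n1},\dots,A_{nm})\label{eq:o1}\\
&\le\pi_j\sum_n\Big[I(\bs X;\bs T)
+\sum_aI(X_{na};A_{na}|\bs T)\Big]\label{eq:o2}\\
&\le Nm\pi_j\big[N\gamma_{j+1}^2+\chi_j(\bar v+\theta)\big].\label{eq:o3}
\end{align}
Here \eqref{eq:o1} is subadditivity over time, \eqref{eq:o2} follows by
giving $\bs T$ to the receiver, and \eqref{eq:o3} uses P1). By P2),
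$i_j(P)\le\bar v+2\theta$.

For the other component, fix the set of unerased times and apply the
chain rule to its qubits. The qubits that precede $A'_{na}$ are prepared
from $\bs T^{-na}$, the array $\bs T$ without entry $(n,a)$. By data
processing, conditioning on them leaves at least the entropy
$H(A'_{na}|\bs T^{-na})$. Averaging over the erasures gives
\[
I(\bs X;\bs Q_{j+1})\ge\pi_{j+1}\sum_{n,a}I(X_{na};A'_{na}|\bs T^{-na})
\ge Nm\pi_{j+1}\chi_{j+1}(\bar v-\theta).
\]
The last step uses P1) and
$\E\Var(X_{na}|\bs T^{-na})\ge\E\Var(X_{na}|\bs T)$. Thus
$i_{j+1}(P)\ge\bar v-\theta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:gap}]
Choose $\theta$ with $5K\theta\le\delta$, and choose $m$ with
$m\theta^K\epsilon\ge M$. Lemma \ref{lem:NE} and \eqref{eq:Cj} give
$C_j\ge M$ and $(1-3\theta)\mathcal B\subseteq\mathcal C$.

Consider auxiliary variables in the definition of $\mathcal R_N$. Write
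$i_j(U)$ for the average of $i_j$ over the conditional distributions of
$\bs X$ given $U$. We have
\[
NR_j\le I(\bs X;\bs Y^{(j)}|U_{j+1})-I(\bs X;\bs Y^{(j)}|U_j).
\]
Components $Q_{j+1},\dots,Q_K$ add at most
$Nm\theta^{j+1}\epsilon/(1-\theta)$ to the first term, and dropping them
can only decrease the second. By \eqref{eq:Cj},
\[
R_j/C_j\le i_j(U_{j+1})-i_j(U_j)+2\theta .
\]
Summing, and using $i_1(U_1)=0$ and Lemma \ref{lem:order}, gives
\[
\sum_j\frac{R_j}{C_j}
\le i_K(U_{K+1})+\sum_{j<K}\big[i_j(U_{j+1})-i_{j+1}(U_{j+1})\big]
+2K\theta\le1+5K\theta .
\]
This linear inequality is preserved under the closed convex hull.
\end{IEEEproof}

\subsection{Other finite-letter formulas}
One might hope to recover a capacity formula by adding auxiliary random
variables, as in Marton's inner bound. The following definition permits
any fixed number of them, with no bound on their alphabet sizes.

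\begin{definition}
{\em (Finite-Letter Formula)} A finite-letter formula specifies integers
$N$ and $k$, a set $\mathcal P$ of joint distributions of
$\bs X\in\{\pm1\}^N$ and finitely valued $U_1,\dots,U_k$, and finitely
many inequalities of the form
\[
\alpha R_1+(1-\alpha)R_2\le\Gamma(P)
+\sum_{j=1}^2\ \sum_{S\subseteq\{1,\dots,k\}}
\beta_{j,S}\,I(\bs X;\bs Y^{(j)}|U_S).
\]
In each inequality, $\alpha\in[0,1]$, the $\beta_{j,S}$ are real, and
$\Gamma$ is any real function on $\mathcal P$. None of these data depends
on the channel. The region of the formula is the closed convex hull of the
nonnegative pairs that satisfy all its inequalities for some
$P\in\mathcal P$.
\end{definition}

Terms such as $I(U_S;\bs Y^{(j)}|U_{S'})$ are differences of permitted
terms, and terms such as $I(U_1;U_2|U_3)$ can be included in $\Gamma$.

\begin{theorem}\label{thm:formula}
No finite-letter formula gives the capacity region of every two-receiver
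DBC with a binary input and quantum outputs.
\end{theorem}

\begin{IEEEproof}
Suppose one does. Take $K=2$, $m=1$, and $\theta=1/10$, and let $\eta>0$
be small. Construct a channel $W$ as above, with the error in P1) reduced
to $\eta$. Construct a second channel $W'$ with $\nu_1=\nu_2=1/2$. For
$W'$, require only P1) with error $\eta$ and
$\pi_j\chi_j=\theta^j\epsilon$, using the same $\epsilon$. The outputs of
$W'$ commute, so it is a classical DBC.

Put $c_1=\theta+\theta^2$ and $c_2=\theta^2$. In a block of $N$ uses, the
probability that two or more components are unerased is $O(\epsilon^2)$.
Thus, for sufficiently small $\epsilon$, both channels satisfy
\begin{equation}\label{eq:same}
\Big|I(\bs X;\bs Y^{(j)}|U)-c_j\epsilon\sum_{n=1}^N\E\Var(X_n|U)\Big|
\le2N\eta c_j\epsilon
\end{equation}
for all classical pairs $(U,\bs X)$. They also satisfy this bound with
$N=1$. The right sides of the formula for $W$ and $W'$ therefore differ by
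at most $B\eta\epsilon$, where $B$ depends only on the formula.

Let $\Sigma(R)=R_1/(c_1\epsilon)+R_2/(c_2\epsilon)$. By Lemma
\ref{lem:NE}, $W$ has an achievable pair with $\Sigma>3/2$. Since $\Sigma$
is linear, some pair that satisfies the inequalities of the formula for
$W$ also has $\Sigma>3/2$. Each of its two summands is at most $1$, by the
single-user bounds, and so exceeds $1/2$. Subtract $B\eta\epsilon$ from
both rates. For small $\eta$, the new pair is nonnegative, has
$\Sigma>7/5$, and satisfies the inequalities for $W'$.

However, the capacity region of $W'$ is $\mathcal R_1$ by the
Bergmans--Gallager theorem. On that region, \eqref{eq:same} with $N=1$
gives
\[
\Sigma\le\E\Var(X|U)+\big[\Var(X)-\E\Var(X|U)\big]+6\eta\le1+6\eta .
\]
This is a contradiction for small $\eta$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The Bergmans--Gallager theorem does not extend to quantum outputs. For one
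DBC with three output qubits, the conditional entropy bound improves
every time the block length is doubled, and no finite-letter
superposition region is the capacity region. Over all $K$-receiver DBCs,
the worst-case loss of any fixed block length is exactly a factor of $K$.
Natural encoding with nested repetition recovers almost all of this loss
on the channels constructed here.

This paper does not give a computable description of the capacity region
of a general DBC with quantum outputs, and it does not show that none
exists. Theorem \ref{thm:formula} excludes neither formulas with quantum
auxiliary systems nor algorithms whose block length depends on the
channel and the desired accuracy. Also, the slopes $\lambda$ in Theorem
\ref{thm:fixed} depend on $N$. Whether a single boundary point of a fixed
DBC can lie outside every $\mathcal R_N$ remains open.

\appendices
\section{Proof of Lemma \ref{lem:pure}}\label{app:A}
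Work on the support of $\rho$, which contains $v$ and, in the second
part, $e$. The largest eigenvalue $\mu_0$ is at least $1-p$. Write the
other eigenvalues as $p\nu_k$ with $0<\nu_k\le1$, and let $u_0$ and $u_k$
be the corresponding orthonormal eigenvectors. Put
$\Pi=I-\kb{u_0}{u_0}$. Since $\|\rho\Pi\|\le p$ and
$(1-p)\Pi v=\Pi\rho v-p\Pi\tau v$, we have $\|\Pi v\|\le4p$. It follows
that $\langle v|\rho|v\rangle=\mu_0+O(p^2)$. Now
\[
H(\rho)=-\mu_0\ln\mu_0+(1-\mu_0)\ln\frac1p-p\sum_k\nu_k\ln\nu_k ,
\]
and the first and last terms are $O(p)$. This proves \eqref{eq:pure1}.

For \eqref{eq:pure2}, put
$z=\langle v|u_0\rangle\langle u_0|e\rangle=-\langle v|\Pi|e\rangle=O(p)$.
Then $\langle v|\rho|e\rangle=z+O(p^2)$ and
\[
\langle v|\ln\rho|e\rangle
=z\ln\mu_0+z\ln\frac1p+\langle\Pi v|\ln(\rho/p)|\Pi e\rangle .
\]
The hypothesis $\rho\ge cp\kb ee$ implies
$p\langle e|\rho^{-1}|e\rangle\le1/c$. Since $(\ln\nu)^2\le1/\nu$ on
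$(0,1]$,
\[
\|\ln(\rho/p)\Pi e\|^2
=\sum_k|\langle u_k|e\rangle|^2(\ln\nu_k)^2
\le p\langle e|\rho^{-1}|e\rangle\le1/c .
\]
The last term in the expansion is therefore $O(p)$, and the first is
$O(p^2)$. This proves \eqref{eq:pure2}.

\section{Proof of Lemma \ref{lem:qubit}}\label{app:B}
The smaller eigenvalue of $\tau(\mu)$ is
$\frac12-\sqrt{(\frac12-\nu)^2+\mu^2b^2}$. Taylor expansion gives
$H(\tau(\mu))=h(\nu)-\Lambda(\nu)\mu^2b^2+O(b^4)$, uniformly in $\mu$ for
fixed $\nu$. This proves i).

For ii), let $\chi(n)$ be the information about a uniform sign in $n$
unerased copies. Then $G(L)=\E\chi(n)$, where $n$ is binomial with
parameters $L$ and $\pi$. Put
$\bar\tau_n=\frac12(\tau(1)^{\otimes n}+\tau(-1)^{\otimes n})$. Direct
multiplication gives $\tr(\tau(x)\tau(x')\tau(0)^{-1})=1+xx'\gamma^2$.
Hence, by \eqref{eq:renyi},
\[
n\chi-\chi(n)=D\big(\bar\tau_n\|\tau(0)^{\otimes n}\big)
\le\tfrac12\big[(1+\gamma^2)^n+(1-\gamma^2)^n\big]-1 .
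\]
Since $\E(1\pm\gamma^2)^n=(1\pm\pi\gamma^2)^L\le e^{\pm L\pi\gamma^2}$,
averaging proves \eqref{eq:Glow}.

For the upper bound we use the purification argument of \cite{RFZ}. The
root fidelity $F$ of the two qubit states satisfies
\[
F^2=\tr(\tau(1)\tau(-1))+2\sqrt{\det\tau(1)\det\tau(-1)}=1-4b^2 .
\]
By Uhlmann's theorem, they have purifications with inner product $F$.
Giving these purifications to the receiver can only increase the
information, so $\chi(n)\le h((1-F^n)/2)$. Also,
$(1-F^n)/2\le n(1-F)/2\le2nb^2$. Concavity of $h$ and its monotonicity on
$[0,1/2]$ now give \eqref{eq:Gup}.

\end{document}
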